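\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\projdim}{\operatorname{projdim}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

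\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Degrees of Hilbert polynomials]{The degree of Hilbert polynomials of Tor and reduction numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d \geq 2$ and let $I$ be an $\m$-primary ideal. Let $r_I$ be the degree of the polynomial giving the $(d+1)$-st Betti number of $A/I^{n+1}$. Over a hypersurface this is the degree of $n \mapsto \ell(\Tor^A_1(M, A/I^{n+1}))$ for every non-free maximal Cohen-Macaulay module $M$. We prove that $r_I = d-1$ unless $I^d$ lies in every minimal reduction of $I$. If the associated graded ring of $I$ is Cohen-Macaulay and $r$ is the reduction number, we prove that either all powers of $I$ have finite projective dimension or $r_I \geq \max\{1, d-r\}$. For $1 \leq r < d$, every value so permitted occurs in every singular $A$. We also find all sequences of degrees of Betti polynomials of ideals of analytic spread at least two, which gives a full description of the failure of a question of Kodiyalam.
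\end{abstract}
\maketitle

\section{introduction}
Throughout, $(A,\m)$ is a Cohen-Macaulay local ring of dimension $d \geq 1$ with residue field $k$. We write $\ell(-)$ for length and $\beta_i(-)$ for Betti numbers over $A$. The zero polynomial has degree $-1$. Fix an $\m$-primary ideal $I$. For a maximal Cohen-Macaulay (MCM) module $M$, the lengths $\ell(\Tor^A_1(M, A/I^{n+1}))$ agree for $n \gg 0$ with a polynomial $t_I^M$ of degree at most $d-1$, see \cite{Ko, Theo}. Puthenpurakal \cite[Theorem 1.1]{P3} discovered that over a hypersurface $\deg t_I^M$ is one and the same number $r_I$ for all non-free $M$. Taking $M$ to be the $d$-th syzygy of $k$ gives
\[
r_I = \deg\big( n \mapsto \beta_{d+1}(A/I^{n+1}) \big),
\]
and we use this as the definition of $r_I$ over any $A$. In high homological degrees this number bounds the corresponding degree for every MCM module. Over a dominant ring every non-free MCM module attains the bound infinitely often \cite{P4}. Over a Gorenstein ring $r_I$ is also the degree of the analogous polynomial for Ext \cite{PP}.

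These results compare degrees with one another and leave the value of $r_I$ open. It is $-1$ for parameter ideals. Over a singular ring it is $d-1$ for $I = \m$ \cite{P1} and, under mild conditions, for integrally closed $I$ \cite{KT}. Over a hypersurface it is $-1$ or $d-1$ as soon as some non-free MCM module has an unmixed, equidimensional associated graded module \cite[Theorem 1.7]{P3}.

We show that $r_I$ is constrained by the reductions of $I$, and we determine which values it takes. The first result says that an ideal whose Betti numbers grow at less than the maximal rate satisfies the conclusion of the Brian\c{c}on-Skoda theorem, however singular $A$ may be. Let $e_0(I)$ and $e_1(I)$ be the first two Hilbert coefficients of $I$.

\begin{theorem}\label{bs}
Let $d \geq 2$, let $I$ be $\m$-primary and let $J$ be a reduction of $I$ generated by $d$ elements. Suppose $r_I < d-1$. Then
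\[
I^{n+d-1} \subseteq \m J^n \quad \text{for all } n \geq 1.
\]
If $A$ is Gorenstein then also $2e_1(I) < (d-1)e_0(I)$.
\end{theorem}

So over a hypersurface each of the conditions $I^d \nsubseteq J$ and $2e_1(I) \geq (d-1)e_0(I)$ forces $\deg t_I^M = d-1$ for all non-free MCM modules $M$. Over a regular ring the hypothesis always holds. The conclusions are then versions of results of Lipman and Sathaye \cite{LS} and of Polini, Ulrich and Vasconcelos \cite{PUV}.

\begin{s}
Let $G_I(A) = \bigoplus_{n \geq 0} I^n/I^{n+1}$. The reduction number of $I$ with respect to $J$ is the least $r \geq 0$ with $I^{r+1} = JI^r$. When $G_I(A)$ is Cohen-Macaulay there is a gap in the possible degrees, and $r$ gives its size.
\end{s}

\begin{theorem}\label{gap}
Let $d \geq 2$ and let $I$ be $\m$-primary with $G_I(A)$ Cohen-Macaulay. Let $r$ be the reduction number of $I$ with respect to a reduction generated by $d$ elements.
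\begin{enumerate}[\rm (1)]
\item If $r \geq d$ then $r_I = d-1$.
\item If $r \leq d-1$ then either $\projdim A/I^n < \infty$ for all $n \geq 1$, or $r_I \geq d-r$.
\end{enumerate}
In particular $r_I \neq 0$.
\end{theorem}

For $1 \leq r < d$ there is no further restriction, and the depth hypothesis cannot be weakened.

\begin{theorem}\label{sharp}
Let $A$ be singular with $d \geq 2$.
\begin{enumerate}[\rm (1)]
\item Let $1 \leq r \leq d-1$, and let $\delta = -1$ or $d-r \leq \delta \leq d-1$. There is an $\m$-primary ideal $I$ with $G_I(A)$ Cohen-Macaulay, reduction number $r$ and $r_I = \delta$.
\item There is an $\m$-primary ideal $I$ with $\depth G_I(A) = d-1$ and $r_I = 0$.
\end{enumerate}
\end{theorem}

Thus over a given hypersurface $\deg t_I^M$ takes every value from $-1$ to $d-1$. Zero is the only value missed by the ideals with $G_I(A)$ Cohen-Macaulay.

\begin{s}
Now let $I$ be any proper ideal of positive height, and let $h$ be its analytic spread. Write $\delta_i(I)$ for the degree of the polynomial giving $\beta_i(I^n)$ for $n \gg 0$. For $\m$-primary $I$ we have $r_I = \delta_d(I)$. Kodiyalam \cite[Question 13]{Ko} asked whether these polynomials, when non-zero, have degree $h-1$. Katz and Theodorescu \cite{KT} proved this for several classes of ideals. Herzog and Welker \cite{HW} showed that over a regular ring the $\delta_i(I)$ weakly decrease, and they gave a monomial ideal for which the answer is negative. We list all the possibilities.
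\end{s}

\begin{theorem}\label{class}
Let $2 \leq h \leq d$ and let $(\delta_i)_{i \geq 0}$ be a sequence of integers. There is an ideal $I$ of $A$, of positive height and analytic spread $h$, with $\delta_i(I) = \delta_i$ for all $i$ if and only if
\[
h-1 = \delta_0 = \cdots = \delta_{h-1} \geq \delta_h \geq \cdots \geq \delta_d = \delta_{d+1} = \cdots \geq -1,
\]
and, in case $A$ is regular, $\delta_d = -1$. The ideal can be chosen of height $h$.
\end{theorem}

In particular, for $d \geq 2$, Kodiyalam's question has a positive answer for all $\m$-primary ideals exactly when $A$ is regular. Example \ref{ex} is a small explicit case.

\emph{Techniques used in the proofs:} For Theorem \ref{bs} we pass to the generic point of the exceptional fibre of the blow-up of $J$. There the hypothesis provides a finite free resolution. We differentiate its matrices along the fibre, and the product of the derivatives yields an element of the conductor. Such products represent Atiyah classes, as in \cite{AL}. The use of conductors in Brian\c{c}on-Skoda theorems comes from \cite{LS, PUV}. Theorem \ref{gap} compares the dimensions of the Tor modules of $\bigoplus_n I^n/J^n$ with the range of degrees in which this module is generated. Theorems \ref{sharp} and \ref{class} rest on a construction that realizes a prescribed graded module as the difference between the powers of an ideal and ideals of finite projective dimension.

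Section two collects preliminary facts. Theorems \ref{bs} and \ref{gap} are proved in sections three and four. Section five contains the construction, and section six deduces Theorems \ref{sharp} and \ref{class} from it.

\section{Preliminaries}
We first express the degrees $\delta_i(I)$ as dimensions of subsets of the blow-up, and then recall two tools for the depth of $G_I(A)$. Depths of graded modules are taken with respect to the graded maximal ideal.

\begin{s}\label{blowup}
Let $I$ be a proper ideal of positive height and analytic spread $h$. Put $\R = A[It]$, $X = \Proj \R$ and $X_0 = \Proj \R/\m\R$. Then $\dim X \leq d$ and $\dim X_0 = h-1$. The module $\Tor^A_i(k,\R) = \bigoplus_n \Tor^A_i(k, I^n)$ is finitely generated over $\R/\m\R$. Its sheaf on $X_0$ has support
\[
Z_i = \{ p \in X_0 \mid \Tor^A_i(k, \mathcal{O}_{X,p}) \neq 0 \}.
\]
Hence $\delta_i(I) = \dim Z_i$, where $\dim \emptyset = -1$.
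\end{s}

The next lemma is essentially known; compare \cite{HW, P4, PP}.

\begin{lemma}\label{degrees}
In the situation of \ref{blowup}, write $\delta_i = \delta_i(I)$.
\begin{enumerate}[\rm (1)]
\item $h-1 = \delta_0 = \cdots = \delta_{h-1} \geq \delta_h \geq \cdots \geq \delta_d = \delta_{d+1} = \cdots$.
\item For $i \geq d+1$ the function $n \mapsto \beta_i(I^n/I^{n+1})$ has degree $\delta_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p \in X_0$ and $B = \mathcal{O}_{X,p}$. Then $IB = aB$ for some $a \in I$ which is a non-zero-divisor on $B$.

(1) The ring $B$ is a quotient of a Noetherian flat local $A$-algebra $S$. Suppose $\Tor^A_i(k,B) = 0$ with $i \geq 1$. By the local flatness criterion \cite[22.3]{Mat}, the $(i-1)$-st syzygy of $B$ over $S$ is $A$-flat. So $B$ has flat dimension less than $i$ over $A$. Thus $Z_i$ is the locus where the flat dimension is at least $i$, and $Z_i \supseteq Z_{i+1}$.

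Suppose $B$ has finite flat dimension $f$. Let $\bx$ be a system of parameters of $A$. The Koszul homology $H_j(\bx;B) = \Tor^A_j(A/(\bx), B)$ vanishes for $j > f$. As $k$ embeds in $A/(\bx)$, the module $H_f(\bx;B)$ contains $\Tor^A_f(k,B) \neq 0$. Therefore $f = d - \grade(\m B, B)$. The grade is positive because of $a$, so $f \leq d-1$. It follows that $Z_i = Z_d$ for $i \geq d$.

If the closure of $p$ has dimension $h-1$ then $\dim B \leq d-h+1$. So the flat dimension of $B$ is infinite or at least $h-1$. Hence $\dim Z_{h-1} = h-1$.

(2) The sheaf of $\Tor^A_i(k, G_I(A))$ has stalk $\Tor^A_i(k, B/aB)$ at $p$. Since $a \in \m$ kills $\Tor^A_*(k,B)$, we have an exact sequence
\[
0 \rt \Tor^A_i(k,B) \rt \Tor^A_i(k,B/aB) \rt \Tor^A_{i-1}(k,B) \rt 0.
\]
So this sheaf has support $Z_d$ when $i \geq d+1$.
\end{proof}

\begin{s}
Consider the $\R$-module $L^I = A[t]/\R = \bigoplus_{n \geq 1} A/I^n$. Up to a shift, this module and the exact sequence in the next proof come from \cite{P2}.
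\end{s}

\begin{lemma}\label{L}
Let $\bu$ be a finite sequence of homogeneous elements of $\R$ and let $p \geq 0$. Then $H_i(\bu; G_I(A)) = 0$ for all $i > p$ if and only if $H_i(\bu; L^I) = 0$ for all $i > p$.
\end{lemma}
\begin{proof}
Read $I^j$ as $A$ for $j \leq 0$. The module $L^I$ is the increasing union of the submodules $\bigoplus_n I^{n-j}/I^n$, $j \geq 0$, and the successive quotients are shifts of $G_I(A)$. Koszul homology commutes with direct limits, so the first condition implies the second. The converse follows from the exact sequence $0 \rt G_I(A)(-1) \rt L^I \rt L^I(-1) \rt 0$.
\end{proof}

\begin{s}\label{vv}
Suppose $I$ is $\m$-primary, $G_I(A)$ is Cohen-Macaulay and $J = (x_1,\ldots,x_d)$ is a reduction of $I$. Then $x_1t, \ldots, x_dt$ is a $G_I(A)$-regular sequence. By \cite{VV} we have $J \cap I^n = JI^{n-1}$ for all $n \geq 1$. In particular the reduction number is the least $r$ with $I^{r+1} \subseteq J$.
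\end{s}

\section{Proof of Theorem \ref{bs}}
In this section $d \geq 2$, the ideal $I$ is $\m$-primary and $J = (x_1,\ldots,x_d)$ is a reduction of $I$. Put $x = x_1$ and $c = d-1$.

\begin{s}\label{generic}
Let $A[\tau] = A[\tau_2,\ldots,\tau_d]$ be a polynomial ring and let $S = A[\tau]_{\m A[\tau]}$. This is a flat local $A$-algebra with maximal ideal $\m S$. Put $y_i = x_i - \tau_i x$ and $\by = y_2,\ldots,y_d$. Then $x, \by$ is an $S$-regular sequence generating $JS$. As $x_1,\ldots,x_d$ is a regular sequence, $A[\tau]/(\by) = A[J/x] \subseteq A_x$. Set
\[
C = S/(\by), \qquad B = A[I/x] \otimes_{A[\tau]} S.
\]
The ring $C$ is Cohen-Macaulay of dimension one with parameter $x$. We have $C \subseteq B \subseteq C_x$, the $C$-module $B$ is finitely generated, and $IB = xB$. Let $\cc = (C : B)$ be the conductor. It is an ideal of both $C$ and $B$.

Let $A[\bT] = A[T_1,\ldots,T_d]$ act on $\R$ by $T_i \mapsto x_it$. The homogeneous localizations of $A[\bT]$, $A[Jt]$ and $\R$ at the prime $\m A[\bT]$ are $S$, $C$ and $B$ respectively.
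\end{s}

\begin{lemma}\label{conductor}
If $r_I < d-1$ then $x^{d-1} \in \m\cc$.
\end{lemma}
\begin{proof}
The hypothesis says that $\Tor^A_d(k,\R)$ is a torsion module over $k[\bT]$. Localizing gives $\Tor^S_d(S/\m S, B) = \Tor^A_d(k,B) = 0$. So the minimal $S$-free resolution $(F,\phi)$ of $B$ has length at most $c$. Let $\epsilon \colon F_0 \rt B$ be the augmentation.

Let $(K,\kappa)$ be the Koszul complex on $\by$. Thus $\kappa = \sum_{i=2}^d y_i\iota_i$, where the $\iota_i$ are the standard contractions. Choose a chain map $u \colon K \rt F$ lifting $C \subseteq B$. Fix a basis of $F$ and the standard basis of $K$. Let $e$ be the basis element of $K_c$, and let $v_1,\ldots,v_q \in S$ be the coordinates of $u(e) \in F_c$.

\emph{Claim 1: the images of $v_1,\ldots,v_q$ in $C$ lie in $\cc$.}

Since $F_{c+1} = 0$, every element of $\Hom_S(F_c,S)$ is a cocycle. So the $v_j$ generate the image of
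\[
\Ext^c_S(B,S) \rt \Ext^c_S(C,S) = C.
\]
On $C$-modules the functor $\Ext^c_S(-,S)$ is isomorphic to $\Hom_C(-,C)$, see \cite[3.1.16]{BH}. Hence this image is that of $\Hom_C(B,C) \rt \Hom_C(C,C) = C$, which is $\cc$.

Let $\partial_i = \partial/\partial\tau_i$. This is an $A$-linear derivation of $S$, so it maps $\m S$ into $\m S$. Applying it to the entries of matrices, define
\[
\alpha_i = \partial_i\phi, \qquad \alpha_i' = \partial_i\kappa = -x\iota_i \qquad (2 \leq i \leq d).
\]
These are $S$-linear maps of degree $-1$ on $F$ and on $K$. The entries of $\alpha_i$ lie in $\m S$.

\emph{Claim 2: $\epsilon\,\alpha_2\cdots\alpha_d\,u(e) = \pm x^c$ in $B$.}

Differentiating $\phi^2 = 0$ and $\phi u = u\kappa$ gives
\[
\phi\alpha_i = -\alpha_i\phi, \qquad \alpha_i u - u\alpha_i' = (\partial_i u)\kappa - \phi(\partial_i u).
\]
By telescoping,
\[
\alpha_2\cdots\alpha_d\,u - u\,\alpha_2'\cdots\alpha_d'
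= \sum_{i=2}^d \alpha_2\cdots\alpha_{i-1}\big((\partial_i u)\kappa - \phi(\partial_i u)\big)\alpha_{i+1}'\cdots\alpha_d'.
\]
Evaluate at $e$ and apply $\epsilon$. The terms containing $\kappa$ vanish, because $\kappa$ has entries in $(\by)$ and $(\by)B = 0$. In the other terms $\phi$ can be moved to the far left up to sign, and $\epsilon\phi = 0$. Finally $\alpha_2'\cdots\alpha_d'(e) = \pm x^c \in K_0$. This proves the claim.

As $c \geq 1$, the map $\epsilon\,\alpha_2\cdots\alpha_d$ sends $F_c$ into $\m B$. So Claim 2 gives $x^c \in \sum_j v_j\,\m B$. By Claim 1 this lies in $\cc\,\m B = \m\cc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bs}]
Lemma \ref{conductor} gives $x^{d-1}B \subseteq \m\cc \subseteq \m C$. Let $a$ be a non-zero element of $I^{n+d-1}$. Its image in $B$ lies in $x^{n+d-1}B \subseteq x^n\m C$.

Choose $j$ with $a \in J^j \setminus J^{j+1}$. Write $a = f(x_1,\ldots,x_d)$, where $f$ is a form of degree $j$ having a coefficient outside $J$. In $C$ we have $a = x^jf(1,\tau)$. The ring $C/xC = S/JS$ contains $(A/J)[\tau]$, so $f(1,\tau) \notin xC$. As $x$ is $C$-regular, $a \notin x^{j+1}C$. Therefore $j \geq n$.

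Now write $a = g(x_1,\ldots,x_d)$ with $g$ a form of degree $n$. Then $g(1,\tau) \in \m C$. Since $C/\m C = k(\tau)$, all coefficients of $g$ lie in $\m$. Thus $a \in \m J^n$.

Assume next that $A$ is Gorenstein. Then so is $C$, and duality gives $\ell_S(C/\cc) = \ell_S(B/C)$. For $n \gg 0$ we have
\[
\ell(I^{n+1}/J^{n+1}) = e_1(I)\binom{n+d-1}{d-1} + \text{terms of lower degree}.
\]
Since $B/C$ is the homogeneous localization of $\R/A[Jt]$ at $\m A[\bT]$, it follows that $\ell_S(B/C) = e_1(I)$. Also $\ell_S(B/xB) = \ell_S(C/xC) = \ell(A/J) = e_0(I)$. By Nakayama's lemma $x^{d-1}B \subseteq \m\cc \subsetneq \cc$. Hence
\[
2e_1(I) = \ell_S(B/\cc) < \ell_S(B/x^{d-1}B) = (d-1)e_0(I). \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{gap}}
The second part of Theorem \ref{gap} is the case $M = k$ of the following statement.

\begin{theorem}\label{gap-M}
Let $I$ be $\m$-primary with $G_I(A)$ Cohen-Macaulay. Let $J = (x_1,\ldots,x_d)$ be a reduction of $I$ with reduction number $r \leq d$. Let $M$ be a finitely generated $A$-module such that
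\[
\deg\big(n \mapsto \ell(\Tor^A_i(M, A/I^n))\big) < d-r \quad \text{for all } i \gg 0.
\]
Then there is $i_0$ such that $\Tor^A_i(M, A/I^n) = 0$ for all $i \geq i_0$ and all $n \geq 1$.
\end{theorem}
\begin{proof}
The flat extension $A \rt A[[Y]]_{\m A[[Y]]}$ affects neither the hypotheses nor the conclusion. So we may assume $k$ is uncountable. Let $T_i$ act as $x_it$, and consider the finitely generated graded $A[\bT]$-module
\[
D = \R/A[Jt] = \bigoplus_{n \geq 1} I^n/J^n.
\]
Its components have finite length. By \ref{vv} and Lemma \ref{L}, the sequence $\bT$ has no higher Koszul homology on $L^I$ or on $L^J$. The exact sequence $0 \rt D \rt L^J \rt L^I \rt 0$ shows that the same holds for $D$.

Put $D^{(j)} = D/(T_1,\ldots,T_j)D$. We obtain exact sequences
\begin{equation}\label{ses}
0 \rt D^{(j)}(-1) \xrightarrow{T_{j+1}} D^{(j)} \rt D^{(j+1)} \rt 0 \qquad (0 \leq j < d).
\end{equation}
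Moreover $D^{(d)} = \bigoplus_{n=1}^r I^n/JI^{n-1}$. All this holds for any choice of $d$ generators of $J$.

Write $W_i^{(j)} = \Tor^A_i(M, D^{(j)})$ and $s = d-r$. As $\projdim A/J^n = d$, we have
\begin{equation}\label{shift}
(W_i^{(0)})_n \cong \Tor^A_{i+1}(M, A/I^n) \quad \text{for } i \geq d+1 \text{ and } n \geq 1.
\end{equation}
So $\dim W_i^{(0)} \leq s$ for $i \gg 0$. Since $k$ is uncountable, we can choose the generators of $J$ so that $W_i^{(0)}/(T_1,\ldots,T_s)W_i^{(0)}$ has finite length for all $i \gg 0$. By \eqref{ses}, the support of $W_i^{(j+1)}$ lies in the intersection of $V(T_{j+1})$ with the support of $W_i^{(j)} \oplus W_{i-1}^{(j)}$. Hence $W_i^{(j)}$ has finite length for $j \geq s$ and $i \gg 0$.

\emph{Claim: if $s \leq j \leq d$ and $i \gg 0$, then $W_i^{(j)}$ vanishes in all degrees $n > j-s$.}

For $j = d$ this holds because $D^{(d)}$ vanishes in degrees above $r = d-s$. Let $s \leq j < d$ and assume the claim for $j+1$. Consider the exact sequence
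\[
(W_{i+1}^{(j+1)})_{n+1} \rt (W_i^{(j)})_n \xrightarrow{T_{j+1}} (W_i^{(j)})_{n+1}.
\]
For $i \gg 0$ it shows that $T_{j+1}$ is injective on $W_i^{(j)}$ in all degrees $n > j-s$. As $W_i^{(j)}$ has finite length, it is zero in those degrees. This proves the claim.

Take $j = s$. Since $D$ lives in positive degrees, $W_i^{(s)} = 0$ for $i \gg 0$. By \eqref{ses}, the module $W_i^{(j)}/T_{j+1}W_i^{(j)}$ embeds in $W_i^{(j+1)}$. Applying the graded Nakayama lemma $s$ times gives $W_i^{(0)} = 0$ for $i \gg 0$. The result now follows from \eqref{shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $J$ be the given reduction. If $r \geq d$ then $I^d \nsubseteq J$ by \ref{vv}. So $r_I = d-1$ by Theorem \ref{bs}.

Suppose $r \leq d-1$ and $r_I < d-r$. By Lemma \ref{degrees}, the function $n \mapsto \beta_i(A/I^n)$ has degree $r_I$ for every $i \geq d+1$. Theorem \ref{gap-M} with $M = k$ shows that every $A/I^n$ has finite projective dimension.

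In all cases $r_I = -1$ or $r_I \geq 1$.
\end{proof}

In dimension two this determines the degree.

\begin{corollary}
With the hypotheses of Theorem \ref{gap}, let $d = 2$. If $r \leq 1$ and $\projdim A/I < \infty$ then $r_I = -1$. Otherwise $r_I = 1$.
\end{corollary}
\begin{proof}
The second assertion is immediate from Theorem \ref{gap}. For the first, note that when $r \leq 1$ the natural map $(I/J)[\bT](-1) \rt D$ is surjective and is an isomorphism modulo $\bT$. Since $\bT$ has no higher Koszul homology on $D$, the map is an isomorphism. So each $I^n/J^n$ is a direct sum of copies of $I/J$, and it has finite projective dimension.
\end{proof}

\section{A construction}
The following example shows the idea in its simplest form.

\begin{example}\label{ex}
Let $d = 2$, let $x,y$ be a system of parameters, and put $\q = (x,y)$. Set
\[
I = (x^4, x^2y^2, xy^3, y^4) + \m\, x^3y.
\]
The sums of $n$ numbers from $\{0,2,3,4\}$ are the integers from $0$ to $4n$ other than $1$. So $I^n$ is generated by $\m x^{4n-1}y$ and the monomials $x^{4n-j}y^j$ with $j \neq 1$. Thus $\q^{4n}/I^n \cong k$, and
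\[
\beta_i(A/I^n) = \beta_i(k) \quad \text{for all } i \geq 3 \text{ and } n \geq 1.
\]
If $A$ is singular then $r_I = 0$.

If $A$ is not a complete intersection then all powers of $I$ have curvature $\curv k > 1$, see \cite[8.2.2]{Av}. So the condition $\curv I^n > 1$ for all $n$ does not force the degree to be $d-1$, contrary to an assertion in \cite{KP}.
\end{example}

\begin{s}\label{setup}
Let $2 \leq h \leq d$. Let $\bx = x_1,\ldots,x_h$ and $\bz = z_1,\ldots,z_{d-h}$ together form a system of parameters of $A$. Set
\[
\q = (\bx), \qquad \ov{A} = A/\q, \qquad P = \ov{A}[T_1,\ldots,T_h].
\]
The ring $P$ is Cohen-Macaulay of dimension $d$, and $\projdim_A \ov{A} = h$.
\end{s}

\begin{theorem}\label{construct}
In the situation of \ref{setup}, let $E$ be a finitely generated graded $P$-module whose generators have degrees between $1$ and $h-1$. There are integers $a \geq 2$ and $m \geq h$ and an ideal $I$ with the following properties.
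\begin{enumerate}[\rm (1)]
\item $(x_1^a,\ldots,x_h^a)^m \subseteq I \subseteq \q^{am}$. In particular $(x_1^{am},\ldots,x_h^{am})$ is a reduction of $I$, and $I$ has height and analytic spread $h$.
\item For every $n \geq 1$ there is an exact sequence
\[
0 \rt E_{mn} \rt A/I^n \rt Q_n \rt 0 \quad \text{with } \projdim_A Q_n \leq h.
\]
In particular $\beta_i(I^n) = \beta_{i+1}(E_{mn})$ for $i \geq h$.
\item If $p \geq 0$ and $\depth_P E \geq d-p$, then $\depth G_I(A) \geq d-p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $a \geq 2$ so large that $E$ is generated by at most $a-h$ homogeneous elements, of degrees between $1$ and $h-1$. Put $J = (x_1^a,\ldots,x_h^a)$, and for $n \geq 0$ put
\[
U_n = J^n + \q^{an+1}, \qquad V_n = J^n + \q^{an+2}.
\]
On the direct sums below, $T_i$ acts as multiplication by $x_i^a$, raising $n$ by one.

Identify $G_\q(A)$ with $\ov{A}[X_1,\ldots,X_h]$. This is a free module over the subring $P = \ov{A}[X_1^a,\ldots,X_h^a]$. A basis is given by the monomials $X^\alpha$ with $0 \leq \alpha_i < a$ for all $i$, which we call \emph{reduced}. The monomial generators of $J^n$ are linearly independent over $\ov{A}$ in $\q^{an}/\q^{an+1}$. Hence $J^n \cap \q^{an+1} = \q J^n$. It follows that the three graded modules
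\begin{equation}\label{layers}
\bigoplus_n \frac{U_n}{V_n}, \qquad \bigoplus_n \frac{\q^{an}}{U_n}, \qquad \bigoplus_n \frac{\q^{an-j}}{\q^{an-j+1}} \quad (j \geq 1)
\end{equation}
are free over $P$. Here a non-positive power of $\q$ means $A$. Their bases are the reduced monomials with, respectively,
\[
|\alpha| \in \{a+1, 2a+1, \ldots\}, \qquad |\alpha| \in \{a, 2a, \ldots\}, \qquad |\alpha| \equiv -j \pmod a.
\]
In the first module, a reduced monomial with $|\alpha| = aj+1$ has degree $j$. For $1 \leq j \leq h-1$ there are at least $a-h$ such monomials. Indeed, we may take
\[
\alpha = (\underbrace{a-1,\ldots,a-1}_{j-1},\, b,\, a+j-b,\, 0,\ldots,0), \qquad j+1 \leq b \leq a-1.
\]
So there is a surjection of graded $P$-modules $\bigoplus_n U_n/V_n \rt E$.

Let $I_n$ be the kernel of the resulting map $U_n \rt E_n$. Then
\[
I_0 = A, \qquad V_n \subseteq I_n \subseteq U_n, \qquad JI_n \subseteq I_{n+1}.
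\]
By the modular law $I_n = J^n + (I_n \cap \q^{an+1})$. Therefore
\[
I_nI_{n'} \subseteq J^nI_{n'} + J^{n'}I_n + \q^{a(n+n')+2} \subseteq I_{n+n'}.
\]
The module $\bigoplus_n I_nt^n$ lies in $A[\q^at]$, which is finite over $A[Jt]$. So there is $m \geq h$ with $I_{n+1} = JI_n$ for all $n \geq m$. Put $I = I_m$. Then $I^n \subseteq I_{mn} = J^{m(n-1)}I \subseteq I^n$, so that
\[
I^n = I_{mn} \quad \text{for all } n \geq 1.
\]

(1) This holds because $J^m \subseteq I_m \subseteq U_m \subseteq \q^{am}$.

(2) Take $Q_n = A/U_{mn}$. By \eqref{layers} it has a finite filtration whose factors are free $\ov{A}$-modules. So its projective dimension is at most $h$.

(3) Let $\bu$ be the sequence $\bz, T_1^m,\ldots,T_h^m$. It is a homogeneous system of parameters of $P$. The $A[\bT]$-module $\mathcal{L} = \bigoplus_n A/I_n$ is the union of the chain
\[
\bigoplus_n U_n/I_n \subseteq \bigoplus_n \q^{an}/I_n \subseteq \bigoplus_n \q^{an-1}/I_n \subseteq \cdots.
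\]
The first term is $E$. The successive quotients are free $P$-modules from \eqref{layers}. Hence $H_i(\bu; \mathcal{L}) = 0$ for $i > p$.

Now $L^I = \bigoplus_n \mathcal{L}_{mn}$ is a direct summand of $\mathcal{L}$ over $A[T_1^m,\ldots,T_h^m]$, and $T_i^m$ acts on it as $x_i^{am}t \in A[It]$. By Lemma \ref{L}, the sequence $\bz, x_1^{am}t,\ldots,x_h^{am}t$ has no Koszul homology on $G_I(A)$ in degrees above $p$. This sequence has length $d$ and lies in the graded maximal ideal. So $\depth G_I(A) \geq d-p$.
\end{proof}

\section{Proofs of Theorems \ref{sharp} and \ref{class}}
We keep the notation of \ref{setup}. For $0 \leq s \leq h$ we regard a polynomial ring in $T_1,\ldots,T_s$ as a $P$-module on which the remaining $T_i$ act as zero.

\begin{proof}[Proof of Theorem \ref{class}]
The conditions are necessary by Lemma \ref{degrees}, and because $\projdim I^n < d$ when $A$ is regular.

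Conversely, let $(\delta_i)$ satisfy the conditions. For $h \leq j \leq d-1$ put $\A_j = \q + (z_1,\ldots,z_{j+1-h})$, so that $\projdim A/\A_j = j+1$. Put $\A_d = \m$. Apply Theorem \ref{construct} to
\[
E = \bigoplus_{j=h}^d (A/\A_j)[T_1,\ldots,T_{\delta_j+1}](-1).
\]
For $i \geq h$ and $n \gg 0$ we get
\[
\beta_i(I^n) = \sum_{\substack{h \leq j \leq d \\ \delta_j \geq 0}} \beta_{i+1}(A/\A_j)\binom{mn-1+\delta_j}{\delta_j}.
\]
For $j < d$, the coefficient $\beta_{i+1}(A/\A_j)$ is non-zero exactly when $j \geq i$. The term $j = d$ can occur only if $A$ is singular, and then its coefficient is never zero. As the $\delta_j$ weakly decrease, the sum has degree $\delta_i$. For $i < h$ we have $\delta_i(I) = h-1$ by Lemma \ref{degrees}.
\end{proof}

To obtain $\m$-primary ideals with small reduction number we add parameters to the ideals of Theorem \ref{construct}.

\begin{lemma}\label{add}
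Let $\A$ be a proper ideal of positive height. Let $z \in \m$ be a non-zero-divisor on $G_\A(A)$, and put $\B = \A + (z)$. Then there is an isomorphism of graded $A$-algebras
\[
G_\B(A) \cong \big(G_\A(A)/zG_\A(A)\big)[Z].
\]
If $\delta_d(\A) \geq 0$ then $\delta_d(\B) = \delta_d(\A)+1$. If all powers of $\A$ have finite projective dimension, then so do all powers of $\B$.
\end{lemma}
\begin{proof}
The element $z$ is regular on every $A/\A^n$. From $\B^n = \A^n + z\B^{n-1}$ we get $(\B^n : z) = \B^{n-1}$. So the class $z^*$ of $z$ in $\B/\B^2$ is regular on $G_\B(A)$. Since $\A^n \cap (z) = z\A^n$, we have $G_\B(A)/(z^*) = G_\A(A)/zG_\A(A)$. Thus the natural surjection sending $Z$ to $z^*$ is an isomorphism modulo $Z$. Its kernel $N$ satisfies $N = ZN$, so $N = 0$.

It follows that for $i \geq 1$
\[
\beta_i(\B^n/\B^{n+1}) = \sum_{j=0}^n \big(\beta_i(\A^j/\A^{j+1}) + \beta_{i-1}(\A^j/\A^{j+1})\big).
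\]
Take $i = d+2$ and use Lemma \ref{degrees}(2) to get the remaining assertions.
\end{proof}

\begin{s}\label{syz}
Assume $A$ is singular. For $1 \leq s \leq h$ and $j \geq 0$, let $E(s,j)$ be the $j$-th graded syzygy over $P$ of $k[T_1,\ldots,T_s](-1)$. The minimal resolution of the latter module is, up to the shift, the tensor product over $\ov{A}$ of the minimal $\ov{A}$-resolution of $k$ and the Koszul complex on $T_{s+1},\ldots,T_h$. Therefore:
\begin{enumerate}[\rm (a)]
\item $E(s,j)$ is generated in degrees between $1$ and $1+\min\{j, h-s\}$;
\item $\depth_P E(s,j) \geq \min\{d, s+j\}$;
\item $\beta_{d+1}(E(s,j)_n) = \beta_{d+1+j}(k)\binom{n+s-2}{s-1}$ for $n \geq 1$.
\end{enumerate}
For (c), take the degree $n$ part of the resolution and use $\projdim_A \ov{A} \leq d$. Note that $\beta_{d+1+j}(k) \neq 0$. So if the degrees in (a) are at most $h-1$, then Theorem \ref{construct} applied to $E(s,j)$ gives an ideal $\A$ with $\delta_d(\A) = s-1$.
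\end{s}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Put $h = r+1$. If $\delta = -1$, let $E = 0$. Otherwise let $s = \delta + 1 - (d-h)$, so that $2 \leq s \leq h$, and let $E = E(s,d)$. By \ref{syz}, Theorem \ref{construct} applies to $E$ and yields an ideal $\A$ with $G_\A(A)$ Cohen-Macaulay. If $\delta = -1$ then all powers of $\A$ have finite projective dimension. Otherwise $\delta_d(\A) = s-1$.

The sequence $\bz$ is part of a homogeneous system of parameters of $G_\A(A)$, so it is regular on this ring. Put $I = \A + (\bz)$. This ideal is $\m$-primary. Applying Lemma \ref{add} $d-h$ times, we see that $G_I(A)$ is Cohen-Macaulay and $r_I = \delta$.

It remains to compute the reduction number. The ideal $J = (x_1^{am},\ldots,x_h^{am},\bz)$ is a reduction of $I$, and
\[
I^h \subseteq \q^{amh} + (\bz) \subseteq J.
\]
On the other hand $h(m-1) \geq m(h-1)$, because $m \geq h$. So by Theorem \ref{construct}(1) the element $(x_1\cdots x_h)^{a(m-1)}$ lies in $I^{h-1}$. It does not lie in $J$, since $\bx$ is a regular sequence modulo $(\bz)$. By \ref{vv} the reduction number is $h-1 = r$.

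(2) Take $h = d$ and $E = E(1,d-2)$. This module is generated in degrees between $1$ and $d-1$, and it has depth at least $d-1$. Theorem \ref{construct} gives an $\m$-primary ideal $I$ with $r_I = 0$ and $\depth G_I(A) \geq d-1$. By Theorem \ref{gap}, $G_I(A)$ is not Cohen-Macaulay.
\end{proof}

\begin{remark}
Let $A$ be a hypersurface with $d \geq 3$, and take an ideal from Theorem \ref{sharp}(1) with $1 \leq r_I \leq d-2$. Then $G_I(A)$ is Cohen-Macaulay. Yet by \cite[Theorem 1.7]{P3}, no non-free MCM module has an unmixed and equidimensional associated graded module with respect to $I$. So the hypothesis on the module in that theorem cannot be replaced by the Cohen-Macaulay property of $G_I(A)$.
\end{remark}

\end{document}
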